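\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\supp}{\mathrm{supp}}

\title{Uniqueness of Robust Equilibria in Games\\ with Almost Complete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equilibrium is robust, in the sense of Kajii and Morris, if it survives every
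sufficiently small amount of incomplete information. Whether a generic game can
have two robust equilibria has been an open question. We show that it cannot,
for any number of players and actions. More generally, every nondegenerate
finite game has a smallest closed robust set of outcomes. This set consists of
the outcomes that an arbitrarily small amount of incomplete information can
force, approximately, in all equilibria. The proof combines degree theory with a
device that R\^ego and Halpern use to analyze games with unaware players.
\end{abstract}

\section{INTRODUCTION}

A game of complete information is usually an idealization. The analyst may be
confident about the payoffs, but she can rarely exclude a small chance that some
player has different ones. It has been known since the work of
\citet{Rubinstein89} and \citet{CvD93} that this chance can matter a great deal.
\citet{KM97} therefore call an equilibrium \emph{robust} if every game of
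incomplete information in which, with high probability, the players know that
their payoffs are as specified has an equilibrium with nearly the same
distribution of actions.

Robustness is demanding. Suppose that two players each choose $a$ or $b$, and
that both receive 2 if they coordinate on $a$, 1 if they coordinate on $b$, and
0 otherwise. Both $(a,a)$ and $(b,b)$ are strict equilibria, but only $(a,a)$ is
robust. To eliminate $(b,b)$, one introduces a rare type that must play $a$,
then a type of the other player that gives the first type probability one half,
and so on. Each type in turn is led to play $a$. So in this game the robust
equilibrium has two properties: no small perturbation destroys it, and some
small perturbation destroys everything else.

Only the first property is part of the definition. Kajii and Morris showed that
there is an open set of games with no robust equilibrium, but nothing in the
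definition appears to prevent a game from having several. \citet{MU05} list
uniqueness among the open questions of the theory. The known uniqueness results
establish the second property by a contagion argument like the one above, and
they need a dominance condition or strategic complementarities to do so. In a
general game no action need spread from type to type in this way.

We prove that the first property implies the second in every
\emph{nondegenerate} game. For two players this is the usual notion of
nondegeneracy, and for any number of players it holds outside a closed set of
payoffs of measure zero. It follows that a generic game has at most one robust
equilibrium. The result is a consequence of a stronger one: every nearby game of
incomplete information has an equilibrium outcome that another, almost equally
nearby, game forces in \emph{all} of its equilibria, up to any desired error.
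This also determines the closed robust sets of outcomes. They are exactly the
closed sets that contain every outcome that can be forced by arbitrarily small
perturbations.

Our starting point is a construction from the theory of games with unaware
players \citep{HR06,RH07}. There, the players' subjective games are glued
together under an initial move of nature. A version of a player may act in many
of the pieces, but it is paid only in the piece that represents its own view,
and receives zero elsewhere. As a result, its incentives do not depend on the
probability of that piece, provided that it is positive. We give the pieces a
very small total probability. This lets a collection of rare types respond to
the entire strategy profile, evaluate any continuous function of it, and feed
the result back into the game. Such feedback can remove any family of equilibria
that is not protected by a nonzero fixed-point index. The second ingredient is
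an information structure in which exactly one family is protected.

Section~\ref{sec:back} reviews robustness and earlier work on it.
Section~\ref{sec:main} states the main results. Section~\ref{sec:glue} describes
the gluing construction, and Section~\ref{sec:principal} describes the index
argument. Section~\ref{sec:conc} discusses the scope of the results. All proofs
are in the Appendix.

\section{ELABORATIONS AND ROBUSTNESS}\label{sec:back}

We begin with notation and with the definitions of \citet{KM97}. A \emph{game}
$g$ has players $1,\dots,n$, where $n\ge2$, finite action sets $A_i$ with
$|A_i|\ge 2$, and payoff functions $g_i:A\to\R$, where $A=\prod_iA_i$. We write
$\Delta(S)$ for the set of distributions on $S$ and $\|\cdot\|$ for the maximum
norm. Let $G_i$ be the matrix with entries $g_i(a_i,a_{-i})$, so that
$G_ip\in\R^{A_i}$ lists $i$'s expected payoffs against a belief
$p\in\Delta(A_{-i})$. Let $\BR_i(p)$ be the set of pure best responses to $p$. A
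mixed action is \emph{optimal for} a vector $v\in\R^{A_i}$ if it is supported on
the largest coordinates of $v$.

\begin{definition}
The game $g$ is \emph{nondegenerate} if $|\BR_i(p)|\le|\supp(p)|$ for every
player $i$ and every $p\in\Delta(A_{-i})$.
\end{definition}

If this fails at $p$, then there are distinct actions $a^0,\dots,a^k$, with
$k=|\supp(p)|$, such that the square matrix
$(g_i(a^l,b)-g_i(a^0,b))_{1\le l\le k,\,b\in\supp(p)}$ is singular. Thus the
degenerate games lie in a finite union of algebraic hypersurfaces.

An \emph{elaboration} of $g$ is a tuple $\U=(\Omega,P,(\tau_i),(u_i))$, where
\begin{itemize}
\item $\Omega$ is a finite or countable set of states, and $P$ is a common prior
with full support;
\item $\tau_i$ maps $\Omega$ onto the set $T_i$ of \emph{types} of player $i$,
and $i$ observes only $\tau_i(\omega)$;
\item $u_i:A\times\Omega\to\R$ is a bounded payoff function.
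\end{itemize}
We take the sets $T_i$ to be disjoint and write $T$ for their union. If
$t\in T_i$, we call $i$ the \emph{owner} of $t$ and put $A_t=A_i$. The type $t$
is \emph{normal} if $u_i(\cdot,\omega)=g_i$ whenever $\tau_i(\omega)=t$. We call
$\U$ an \emph{$\varepsilon$-elaboration} if, with probability at least
$1-\varepsilon$, all players have normal types.

A \emph{profile} assigns a mixed action to every type. It is an equilibrium if
each type's mixed action is optimal for its vector of conditional expected
payoffs. The \emph{outcome} of a profile is the distribution on $A$ that it
induces. We write $\Eq(\U)$ for the set of equilibrium outcomes of $\U$.

\begin{definition}
A set $K\subseteq\Delta(A)$ is \emph{robust} if for every $\delta>0$ there is an
$\varepsilon>0$ such that every $\varepsilon$-elaboration has an equilibrium
outcome within $\delta$ of a point of $K$. An outcome $\mu$ is robust if
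$\{\mu\}$ is. A Nash equilibrium of $g$ is robust if its outcome is.
\end{definition}

\citet{KM97} proved that a unique correlated equilibrium is robust, and that a
strictly $\mathbf p$-dominant equilibrium with $\sum_ip_i<1$ is the only robust
equilibrium. \citet{OT09} extended the latter result to an iterated form of
dominance. In supermodular games, competing equilibria can be eliminated by the
contagion that underlies global games \citep{FMP03,OuT07}, and \citet{OT20}
characterized robustness in generic supermodular games with two actions per
player. Robust sets were studied by \citet{MU05}. Like \citet{Ui01}, they give
sufficient conditions in terms of potentials. In general these conditions concern
\emph{canonical} elaborations, where every type that is not normal has a dominant
action. \citet{Takahashi20} showed that this restriction matters, although it
does not if correlated play is allowed \citep{Pram19}. We use the original,
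unrestricted definition. Finally, \citet{WY07} showed that any rationalizable
action can be made uniquely rationalizable by perturbing a belief hierarchy in
the product topology. Those perturbations need not be small under a common
prior, so they do not decide questions about robustness.

\section{THE SMALLEST ROBUST SET}\label{sec:main}

Robustness asks for one suitable equilibrium in every elaboration. We compare it
with a notion that asks for one elaboration in which every equilibrium is
suitable.

\begin{definition}
An elaboration $\U$ \emph{$\eta$-forces} an outcome $\mu$ if every point of
$\Eq(\U)$ is within $\eta$ of $\mu$. The outcome $\mu$ is \emph{selectable} if,
for every $\eta>0$, some finite $\eta$-elaboration $\eta$-forces it. Let
$\Sel(g)$ be the set of selectable outcomes.
\end{definition}

It is easy to see that a closed robust set contains every selectable outcome. It
is not clear from the definition that any outcome is selectable. Our main
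theorem shows that there are enough of them to meet the equilibrium set of every
elaboration, in the limit.

\begin{theorem}\label{thm:select}
Let $g$ be nondegenerate and let $\U$ be an $\varepsilon$-elaboration of $g$.
There is an outcome $\mu\in\Eq(\U)$ such that, for every $\eta>0$, some finite
$(\varepsilon+\eta)$-elaboration $\eta$-forces $\mu$.
\end{theorem}

\begin{theorem}\label{thm:smallest}
If $g$ is nondegenerate, then $\Sel(g)$ is compact and convex and contains the
outcome of a Nash equilibrium. A closed set $K\subseteq\Delta(A)$ is robust iff
$\Sel(g)\subseteq K$.
\end{theorem}

In particular, every intersection of closed robust sets is robust. Taking $K$ to
be a singleton answers the uniqueness question.

\begin{corollary}\label{cor:unique}
If $g$ is nondegenerate, then $\mu$ is robust iff $\Sel(g)=\{\mu\}$. Hence a
nondegenerate game has at most one robust equilibrium.
\end{corollary}

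One might hope to replace nondegeneracy by the requirement that the equilibria
be strict. To see that this is not possible, consider the symmetric two-player
game in which the row player's payoffs are
\[
\begin{array}{c|rrrr}
 & a & a' & b' & b\\ \hline
a & 1 & 1 & -3 & -3\\
a' & 0&0&0&0\\
b' & 0&0&0&0\\
b & -3 & -3 & 1 & 1
\end{array}
\]
A player who is unsure of her opponent is indifferent between $a'$ and $b'$. She
can therefore stop a contagion that comes from either side.

\begin{proposition}\label{pro:example}
In this game, $(a,a)$ and $(b,b)$ are both strict and both robust.
\end{proposition}

The next two sections develop the three results from which
Theorem~\ref{thm:select} follows. Positive affine changes of payoffs affect none
of our definitions, so in those sections and their proofs we assume that each
$g_i$ takes values in $[-1,0]$.

\section{GLUING A PROGRAM ONTO A GAME}\label{sec:glue}

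We first determine how much control the designer of an elaboration has. It is
convenient to start from an information structure in which the payoffs of some
types have not yet been chosen.

A \emph{frame} $F$ is a finite information structure $(\Omega,P,(\tau_i))$
together with a division of its types into \emph{ordinary} and \emph{free} ones.
Let $\mass(F)$ be the probability that some player has a free type. Let
$X=\prod_{t\in T}\Delta(A_t)$ be the set of profiles, and let $\out(x)$ be the
outcome of $x\in X$. For $t\in T_i$, let $\pi_t(x)\in\Delta(A_{-i})$ be the
conditional distribution of the other players' actions given $t$.

\begin{definition}
Let $\kappa>0$. A \emph{$\kappa$-program} on $F$ consists of a closed cube
$W\subseteq\R^d$ and the following continuous maps on $X\times W$: a map $y_t$
into $\Delta(A_{-i})$ for each ordinary $t\in T_i$, a map $f_t$ into $\R^{A_t}$
for each free $t$, and a map $\varphi$ into $W$. A \emph{solution} is a pair
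$(x,w)\in X\times W$ such that
\begin{itemize}
\item $x_t$ is optimal for $G_i(\pi_t(x)+\kappa y_t(x,w))$ for each ordinary
$t\in T_i$;
\item $x_t$ is optimal for $f_t(x,w)$ for each free $t$; and
\item $w=\varphi(x,w)$.
\end{itemize}
\end{definition}

Intuitively, a program sees the whole profile and has a memory $w$. It has
complete control of the free types and a slight influence on the beliefs of the
ordinary ones. It is not itself a game, since it may depend nonlinearly on types
that never occur in the same state. Nevertheless, a game can simulate it.

\begin{theorem}\label{thm:glue}
For every $\kappa$-program on a frame $F$, there is a finite
$(\mass(F)+(n+1)\kappa)$-elaboration each of whose equilibrium outcomes is
within $(n+2)\kappa$ of $\out(x)$ for some solution $(x,w)$.
\end{theorem}

This is where we use the game $\Gamma^\nu$ of \citet{HR06} and \citet{RH07}.
Each type that takes part in the computation is given a view, namely a set of
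states in which it meets the types whose behavior it must respond to. It is paid
in its own view and nowhere else. It also appears in the views of other types,
and cannot tell these appearances apart, so those types can respond to it
without affecting its incentives. The use of best responses as computational
gates is familiar from \citet{DGP09}.

\section{PRINCIPAL COMPONENTS}\label{sec:principal}

We next ask which profiles a program can single out, and then construct frames
for which the answer is useful.

\subsection{THE INDEX OF A COMPONENT}

We use the coordinates of \citet{KoM86}. Let $r:\R^{A_i}\to\Delta(A_i)$ be the
Euclidean nearest-point map. For a mixed action $\xi$ and a vector $v$,
\begin{equation}\label{eq:proj}
\xi=r(v)\quad\text{iff}\quad \xi\text{ is optimal for }v-\xi.
\end{equation}
Given a frame, let $E=\prod_{t\in T}\R^{A_t}$, and apply $r$ type by type to get
$r:E\to X$. Put $v_t(x)=G_i\pi_t(x)$ if $t\in T_i$ is ordinary, and
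$v_t(x)=-x_t$ if $t$ is free. Define $Z:E\to E$ by
\[
Z(w)=w-r(w)-v(r(w)).
\]
For ordinary $t$, the vector $Z_t(w)$ is a bonus that makes $r(w_t)$ a best
response. For free $t$, we have $Z_t(w)=w_t$. Given $\gamma>0$, let
\[
Q=\prod_{t\text{ ordinary}}(-\gamma,\gamma)^{A_t}\times
\prod_{t\text{ free}}(-2,2)^{A_t},\qquad U=Z^{-1}(Q).
\]
Thus $U$ describes the profiles in which ordinary types almost best respond and
free types behave arbitrarily. Since $Z(w)-w$ is bounded, $U$ is a bounded open
set.

\begin{definition}
A \emph{$\gamma$-component} of the frame is a connected component $C$ of $U$.
Its \emph{index} is the Brouwer degree $\deg(Z,C)$ of $Z$ on $C$ over the
origin. A $\gamma$-component is \emph{principal} if it is the only one with
nonzero index.
\end{definition}

The indices sum to 1, so a principal component has index 1. Any of its points
can be forced.

\begin{theorem}\label{thm:force}
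For every nondegenerate $g$ and every $\kappa>0$, there is a $\gamma>0$ with the
following property. If $F$ is a frame and $w^*$ lies in a principal
$\gamma$-component of $F$, then some finite
$(\mass(F)+(n+1)\kappa)$-elaboration $(n+3)\kappa$-forces $\out(r(w^*))$.
\end{theorem}

It is important that $\gamma$ does not depend on $F$. The removal of fixed
points of total index zero goes back to Hopf and to \citet{ONeill53}.
\citet{GW05} and \citet{GLP23} carry out such removals in games, by adding
duplicate strategies and perturbing payoffs. We follow their strategy of
converting a change in a map into a bonus that depends on the profile. Here,
however, the actions and the payoffs of normal types must stay as they are.

\subsection{EXISTENCE OF PRINCIPAL COMPONENTS}\label{sec:ring}

A frame need not have a principal component. For small $\gamma$, the
coordination game of the introduction, with one state and no free types, has
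three components, with indices $1$, $1$, and $-1$. To obtain a principal
component we add a noisy signal, as in a global game. The signal is a position
on a ring, and the types on one short arc are free.

Let $\U=(\Omega,P,(\tau_i),(u_i))$ be a finite elaboration, let $R$ be a
positive integer, and let $L>4R$ be a prime. The \emph{ring frame} $F(\U,R,L)$
is defined as follows.
\begin{itemize}
\item Nature independently draws $\omega$ according to $P$, a position $k_0$
uniformly from $\{1,\dots,L\}$, and a vector $e$ uniformly from
$\{0\}\times\{-R,\dots,R\}^{n-1}$.
\item Player $i$'s type is $(\tau_i(\omega),k_0+e_i)$, with the position reduced
modulo $L$ to lie in $\{1,\dots,L\}$.
\item The type $(t,k)$ is ordinary iff $t$ is normal in $\U$ and
$2R<k\le L-2R$.
\end{itemize}
Each player's position is uniform. Hence, if $\U$ is an
$\varepsilon$-elaboration, the ring frame has mass at most $\varepsilon+4nR/L$.

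\begin{theorem}\label{thm:ring}
If $R\ge 2n/\gamma$, then $F(\U,R,L)$ has a principal $\gamma$-component. This
component contains a point $w^*$ with $\out(r(w^*))\in\Eq(\U)$.
\end{theorem}

Roughly speaking, a component of nonzero index contains an equilibrium however
the free types respond. Given two such components, we can therefore cut open two
copies of the ring, join them end to end, and find an equilibrium that lies in
the first component on the left and in the second on the right. Now slide a
window of length $L$ from left to right. Since $R$ is large, each step barely
changes any belief, so the window traces a path of approximate equilibria. The
two components must be the same. The same sliding rotates equilibria around the
ring without leaving their component. Counting modulo the prime $L$ then
produces an equilibrium that ignores position, which is an equilibrium of $\U$.

\section{CONCLUSIONS}\label{sec:conc}

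We have shown that, in a nondegenerate game, robustness never supports two
incompatible predictions. There is a single smallest closed robust set, and a
robust equilibrium exists exactly when that set is a point. The set can also be
read as the answer to a design question: it consists of the outcomes that can be
approximately implemented, in all equilibria, by changing payoffs with
arbitrarily small probability.

Two limits of the results should be noted. The forcing elaborations pin down the
outcome up to an arbitrarily small error; we do not claim that they have a unique
equilibrium or that they are dominance solvable. Also, their rare types respond
to the behavior of other types, as the original definition of robustness allows.
The argument does not show that generic uniqueness holds for the weaker notion of
robustness to canonical elaborations.

\appendix

\section{PROOF OF THEOREMS}

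We prove the results of Sections~\ref{sec:glue} and~\ref{sec:principal} first,
and then deduce those of Section~\ref{sec:main}.

We use the standard properties of the Brouwer degree
\citep[Chapter~1]{Deimling85}: additivity and excision, homotopy invariance
(so that the degree depends only on boundary values), multiplicativity for
Cartesian products, and the formula as a sum of signs of Jacobians at a regular
value. We also use Sard's theorem and the following two facts
\citep[\S\S4 and~7]{Milnor65}.
\begin{itemize}
\item \emph{Homogeneity.} Let $C$ be a connected open subset of a Euclidean
space of dimension at least 2. Any finite subset of $C$ can be carried into any
open ball in $C$ by a homeomorphism that is the identity outside a compact subset
of $C$. (Move one point at a time, in the complement of the others.)
\item \emph{Hopf's theorem.} Let $B$ be a closed ball in such a space $E$. If
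$f:B\to E$ is continuous, has no zero on $\partial B$, and has degree 0, then
$f|_{\partial B}$ has a continuous extension to $B$ without zeros.
\end{itemize}

\subsection{PROOF OF THEOREM~\ref{thm:glue}}

\begin{again}{Theorem~\ref{thm:glue}}
For every $\kappa$-program on a frame $F$, there is a finite
$(\mass(F)+(n+1)\kappa)$-elaboration each of whose equilibrium outcomes is
within $(n+2)\kappa$ of $\out(x)$ for some solution $(x,w)$.
\end{again}

After an affine change of coordinates, $W=[0,1]^d$. Mark one action of each
player. Introduce $d$ new types of player 1, called \emph{registers}. The
\emph{base types} are the registers and the types of $F$. An assignment of mixed
actions to the base types determines a point $(x,w)\in X\times W$, where $w_l$ is
the probability that register $l$ plays its marked action.

A \emph{network} is a finite set of further types, called \emph{gates}, each with
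an owner. A \emph{$j$-form} is a real affine function of the mixed actions of the
base types and gates that are not owned by $j$. Each gate $s$ owned by $j$ comes
with a $j$-form $\ell_s$. An assignment of mixed actions to base types and gates
is \emph{consistent} if each gate $s$ plays its marked action with probability 1
when $\ell_s>0$ and with probability 0 when $\ell_s<0$.

\begin{lemma}\label{lem:network}
For every continuous $f:X\times W\to\R$, player $j$, and $\rho>0$, there are a
network and a $j$-form $\ell$ such that $|\ell-f(x,w)|\le\rho$ in every
consistent assignment.
\end{lemma}

\begin{proof}
Let $\mathcal R_j$ be the set of continuous $f$ for which this holds for all
$\rho$. It contains the constants and is closed under uniform limits. It is a
vector space, since we can take disjoint unions of networks.

We claim that if $f\in\mathcal R_j$, $\psi:\R\to\R$ is continuous, and $j'\ne j$,
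then $\psi\circ f\in\mathcal R_{j'}$. Take a network and a $j$-form $\ell$ that
approximate $f$ within $\rho\le1$. Take a grid $c_0<\dots<c_q$ from $\min f-2$ to
$\max f+2$. For $1\le m\le q$, add a gate owned by $j$ with form $\ell-c_m$, and
let $\alpha_m$ be the probability of its marked action. Then
\[
\ell'=\psi(c_0)+\sum_{m=1}^q\bigl(\psi(c_m)-\psi(c_{m-1})\bigr)\alpha_m
\]
is a $j'$-form. In a consistent assignment, it equals $\psi(c_m)$ if
$c_m<\ell<c_{m+1}$, and it lies between $\psi(c_{m-1})$ and $\psi(c_m)$ if
$\ell=c_m$. The claim follows from the uniform continuity of $\psi$ on
$[c_0,c_q]$, by making $\rho$ and the mesh small.

Taking $\psi$ to be the identity shows that all the spaces $\mathcal R_j$
coincide. This common space is closed under squaring, so it is an algebra. It
contains every coordinate of $(x,w)$, since a coordinate is a $j$-form for any
$j$ who does not own the corresponding type. By the Stone--Weierstrass theorem,
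it contains all continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
We construct an elaboration $\U_M$ for each integer $M\ge1/\kappa$, and show that
it has the required property when $M$ is large.

For each ordinary $t\in T_i$, each $m\in\{1,\dots,M\}$, and each $j\ne i$,
introduce a \emph{messenger} type $(t,m,j)$ owned by $j$. We give each free type,
register, and messenger $s$ a \emph{target}, which is a continuous map
$X\times W\to\R^{A_s}$.
\begin{itemize}
\item The target of a free type $t$ is $f_t$.
\item The target of register $l$ is $\varphi_l(x,w)-w_l$ for the marked action
and 0 for the others.
\item For ordinary $t\in T_i$, divide $[0,1]$ into consecutive closed intervals
$I_b$ of lengths $y_t(x,w)(b)$, for $b\in A_{-i}$ in a fixed order. An interval
may be a single point. The target of $(t,m,j)$ for the action $c\in A_j$ is minus
the distance from $m/M$ to $\bigcup_{b:b_j=c}I_b$.
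\end{itemize}
Apply Lemma~\ref{lem:network}, with $\rho=1/(2M)$, to every coordinate of every
target, taking $j$ to be the owner of the type. Form the disjoint union of the
resulting networks. Call the free types, registers, messengers, and gates
\emph{readers}. For a reader $s$ that is not a gate, let $\Lambda_s$ be the vector
of forms that approximates its target. For a gate $s$, let $\Lambda_s$ be $\ell_s$
for the marked action and 0 for the others. Since probabilities sum to 1, we can
absorb constants and write
\[
\Lambda_s(c)=\sum_{s'}\sum_{a\in A_{s'}}\lambda_{s,s'}(c,a)\,\sigma_{s'}(a).
\]
Here $s'$ ranges over the base types and gates whose owner is not that of $s$,
and $\sigma_{s'}$ is the mixed action of $s'$.

The elaboration $\U_M$ has three kinds of states. Its prior is proportional to the
following weights.
\begin{itemize}
\item Each state $\omega$ of $F$ is a \emph{main state}, with weight $P(\omega)$
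and the same types as in $F$.
\item For each ordinary $t\in T_i$ and each $m$, there is a \emph{delivery state}
$(t,m)$ of weight $\kappa P(t)/M$. In it, player $i$ has type $t$ and each
$j\ne i$ has type $(t,m,j)$.
\item For each pair $(s,s')$ as above, there is a \emph{reading state} in which
the two owners have types $s$ and $s'$. Any remaining players have new dummy
types. The reading states have equal weights, with sum $1/M$.
\end{itemize}
An ordinary type of player $i$ has payoff $g_i$ in all its states. Dummy types have
payoff 0. A reader $s$ receives $\lambda_{s,s'}(c,a)$ in the state $(s,s')$ when
it plays $c$ and $s'$ plays $a$. These states make up its view. It receives 0 in
all other states, including those of the form $(s'',s)$.

The main states have total weight 1, and the others have total weight at most
$n\kappa+1/M\le(n+1)\kappa$. Ordinary types are normal, so $\U_M$ is a
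$(\mass(F)+(n+1)\kappa)$-elaboration. Moreover, the outcome of any profile is
within $(n+1)\kappa$ of $\out(x)$, where $x$ is its restriction to the types of
$F$.

Consider an equilibrium of $\U_M$, and the point $(x,w)$ that it determines. The
expected payoff vector of a reader $s$ is a positive multiple of $\Lambda_s$. Hence
the assignment is consistent, and every reader other than a gate plays optimally
for a vector within $1/(2M)$ of its target.

Fix an ordinary $t\in T_i$. Suppose that $m/M\in I_b$ is more than $1/M$ from every
endpoint of the intervals. The target of $(t,m,j)$ is then 0 for $b_j$ and less
than $-1/M$ for all other actions. So the messengers play $b$ in the state
$(t,m)$. At most $3(|A_{-i}|+1)$ values of $m$ are within $1/M$ of an endpoint.
The average distribution of the messengers' actions is therefore
$y_t(x,w)+O(1/M)$. Allowing for the reading states, we find that $x_t$ is optimal
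for
\[
G_i\bigl(\pi_t(x)+\kappa y_t(x,w)\bigr)+O(1/M).
\]
The implied constants depend on neither $M$ nor the equilibrium.

Now take any sequence of equilibria of $\U_M$ with $M\to\infty$, and any limit
point of the mixed actions of the base types. Optimality is preserved under
limits, so the limit $(x,w)$ satisfies the first two conditions for a solution,
and each register plays optimally for its target. If $\varphi_l(x,w)>w_l$, then
$w_l=1$, which is impossible. If $\varphi_l(x,w)<w_l$, then $w_l=0$, which is also
impossible. Thus $(x,w)$ is a solution. By compactness, for all large $M$, every
equilibrium of $\U_M$ has $\out(x)$ within $\kappa$ of $\out(x')$ for some solution
$(x',w')$. Any such $M$ proves the theorem.
\end{proof}

\subsection{PROOF OF THEOREM~\ref{thm:force}}

We first check that indices behave as stated in Section~\ref{sec:principal}. The
components of $U$ are open. A boundary point of a component $C$ is thus not in $U$,
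so $Z(\partial C)\subseteq\partial Q$ and $\deg(Z,C)$ is defined. The zero set of
$Z$ is a compact subset of $U$, so it meets finitely many components. Since
$Z(w)-w$ is bounded, $Z$ has degree 1 on a large ball. By additivity, the indices
sum to 1.

\begin{again}{Theorem~\ref{thm:force}}
For every nondegenerate $g$ and every $\kappa>0$, there is a $\gamma>0$ with the
following property. If $F$ is a frame and $w^*$ lies in a principal
$\gamma$-component of $F$, then some finite
$(\mass(F)+(n+1)\kappa)$-elaboration $(n+3)\kappa$-forces $\out(r(w^*))$.
\end{again}

We need two lemmas. The first says that a small bonus can be imitated by a small
change of belief. It is our only use of nondegeneracy.

\begin{lemma}\label{lem:imitate}
Let $g$ be nondegenerate and let $\kappa>0$. There are $\gamma>0$ and continuous
maps $Y_i:\Delta(A_{-i})\times[-2\gamma,2\gamma]^{A_i}\to\Delta(A_{-i})$ such that
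the vectors $G_i(p+\kappa Y_i(p,z))$ and $G_ip+z$ always have the same optimal
actions.
\end{lemma}

\begin{proof}
It suffices to treat one player $i$, since we can take the least of the resulting
values of $\gamma$. Fix $q\in\Delta(A_{-i})$. Let $S=\supp(q)$ and $B=\BR_i(q)$,
and choose $a^0\in B$. For $a\in A_i$, put $\delta_a=g_i(a,\cdot)-g_i(a^0,\cdot)$.

We claim that the vectors $\delta_a|_S$, for $a\in B\setminus\{a^0\}$, are linearly
independent. Let $q'$ be a vertex of the nonempty polytope
$\{p\in\Delta(S):B\subseteq\BR_i(p)\}$. Put $S'=\supp(q')$ and $B'=\BR_i(q')$.
Consider the matrix with rows $\delta_a|_{S'}$, for $a\in B'\setminus\{a^0\}$. Its
kernel contains $q'$. If the kernel had dimension at least 2, it would contain a
nonzero vector $d$ with coordinate sum 0. Then $q'\pm sd$ would lie in the polytope
for small $s>0$, which is impossible at a vertex. So the matrix has rank $|S'|-1$.
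It has $|B'|-1$ rows, and $|B'|\le|S'|$ by nondegeneracy, so its rows are
independent. The claim follows, since $B\subseteq B'$ and $S'\subseteq S$.

By the claim, there is a linear map $D_q:\R^{A_i}\to\R^{A_{-i}}$ such that $D_qz$ is
supported on $S$ and $G_iD_qz-z$ is constant on $B$. Since $G_iq$ is constant on $B$,
we can subtract a multiple of $q$ and assume also that the coordinates of $D_qz$ sum
to 0. Choose a relatively open neighborhood $O_q$ of $q$ and $\theta_q>0$ so that,
for all $p\in O_q$, we have $p(b)\ge\theta_q$ for $b\in S$, and every action outside
$B$ earns at least $\theta_q$ less than a best response to $p$.

Take a finite subcover of $\Delta(A_{-i})$ by the sets $O_q$, and a subordinate
partition of unity $(\chi_q)$. Let $\theta$ be the least of the corresponding
$\theta_q$, and put
\[
D(p)=\sum_q\chi_q(p)D_q,\qquad Y_i(p,z)=p+(1+1/\kappa)D(p)z.
\]
Choose $\gamma$ so small that $\|z\|\le2\gamma$ implies, for all $p$,
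\[
\|z\|<\theta/2,\qquad \|G_iD(p)z\|<\theta/2,\qquad
(1+1/\kappa)\|D(p)z\|\le\theta .
\]
The vector $D(p)z$ has sum 0 and vanishes wherever $p(b)<\theta$. Hence $Y_i(p,z)$ is
a distribution. We have $p+\kappa Y_i(p,z)=(1+\kappa)(p+D(p)z)$, so it remains to
compare $G_ip+G_iD(p)z$ with $G_ip+z$. An action that earns at least $\theta$ less
than a best response to $p$ is optimal for neither. Every other action lies in
$\BR_i(q)$ for each $q$ with $\chi_q(p)>0$. On those actions the two vectors differ
by a constant.
\end{proof}

\begin{lemma}\label{lem:move}
Let $O$ be a nonempty open subset of a principal $\gamma$-component. There is a
continuous map $z:E\to2\overline Q$ such that every solution of $Z(w)=z(w)$ lies in
$O$.
\end{lemma}

\begin{proof}
We change $Z$ in four steps, none of which affects it outside $U$.

First, by smooth approximation and Sard's theorem, there is a smooth map
$\widetilde Z$ with 0 as a regular value such that
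$\widetilde Z-Z\in\frac12Q$ on $\overline U$. Take a continuous $\chi:E\to[0,1]$ that
has compact support in $U$ and equals 1 on $Z^{-1}(\frac12\overline Q)$. Put
$Z_1=Z+\chi\cdot(\widetilde Z-Z)$. At a zero of $Z_1$ we have $Z\in\frac12Q$, so
$\chi=1$ and $\widetilde Z=0$. Hence $Z_1$ has finitely many zeros, all in $U$.

Second, choose a closed ball $B_C$ in each component $C$ that contains a zero of
$Z_1$. In the principal component, choose the ball inside $O$. Since $\dim E\ge4$,
homogeneity gives a homeomorphism $\phi$ of $E$ that is the identity outside $U$,
preserves each component, and carries the zeros in $C$ into the interior of $B_C$.
Put $Z_2=Z_1\circ\phi^{-1}$. This map agrees with $Z$ on $\partial C$. By excision,
its degree on the interior of $B_C$ is the index of $C$.

Third, each of these components other than the principal one has index 0. Use Hopf's
theorem to replace $Z_2$ on its ball by a map without zeros. All zeros of the
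resulting map $Z_3$ lie in $O$.

Fourth, let $Z_4$ equal $Z$ outside $U$, and on $\overline U$ let it be $Z_3$ followed
by the radial retraction of $E$ onto $\overline Q$. The two definitions agree on
$\partial U$, where $Z_3=Z\in\overline Q$. The retraction creates no zeros. So
$z=Z-Z_4$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Take $\gamma$ and $Y_i$ from Lemma~\ref{lem:imitate}. Let $O$ be the set of points $w$
of the principal component with $\|\out(r(w))-\out(r(w^*))\|<\kappa$, and take $z$
from Lemma~\ref{lem:move}. Define a $\kappa$-program by
\begin{align*}
y_t(x,w)&=Y_i(\pi_t(x),z_t(w)),\\
f_t(x,w)&=v_t(x)+z_t(w),\\
\varphi(x,w)&=x+v(x)+z(w).
\end{align*}
The last expression is bounded on $X\times E$, and we let $W\subseteq E$ be a cube
that contains all its values.

Let $(x,w)$ be a solution. For every type $t$, ordinary or free, $x_t$ is optimal for
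$v_t(x)+z_t(w)$, which equals $w_t-x_t$. By~(\ref{eq:proj}), $x=r(w)$. Hence
$Z(w)=z(w)$, so $w\in O$ and $\out(x)$ is within $\kappa$ of $\out(r(w^*))$.
Theorem~\ref{thm:glue} now gives the required elaboration.
\end{proof}

\subsection{PROOF OF THEOREM~\ref{thm:ring}}

\begin{again}{Theorem~\ref{thm:ring}}
If $R\ge 2n/\gamma$, then $F(\U,R,L)$ has a principal $\gamma$-component. This
component contains a point $w^*$ with $\out(r(w^*))\in\Eq(\U)$.
\end{again}

We use three lemmas. Lemma~\ref{lem:lift} relates components to paths of approximate
equilibria, Lemma~\ref{lem:slide} produces such paths, and Lemma~\ref{lem:modp} is the
count modulo $L$.

Put $Q'=\frac12\overline Q$. A profile $x$ of a frame is a
\emph{$\gamma$-equilibrium} if each ordinary type uses only actions that earn within
$\gamma$ of a best response. A \emph{lift} of $x$ is a point $w\in E$ with $r(w)=x$
and $Z(w)\in Q'$.

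\begin{lemma}\label{lem:lift}
Every $\gamma$-equilibrium has a lift, and all its lifts lie in one
$\gamma$-component. This component is constant along any continuous path of
$\gamma$-equilibria.
\end{lemma}

\begin{proof}
By~(\ref{eq:proj}), the lifts of $x$ are the points $x+v(x)+z$ such that $z\in Q'$ and
each $x_t$ is optimal for $v_t(x)+z_t$. They form a convex subset of $U$. To see that
there is one, put $z_t=x_t$ for free $t$. For ordinary $t$, let $\beta$ be the largest
coordinate of $v_t(x)$. Put $z_t(a)=\beta-\gamma/2-v_t(x)(a)$ if
$v_t(x)(a)\ge\beta-\gamma$, and $z_t(a)=0$ otherwise. This proves the first statement.

The compact set $Z^{-1}(Q')$ meets finitely many components $C$, each in a compact set.
Thus the sets $r(C\cap Z^{-1}(Q'))$ divide the $\gamma$-equilibria into finitely many
disjoint, relatively closed classes. A path must stay in one class.
\end{proof}

We say that a $\gamma$-equilibrium \emph{belongs to} the component that contains its
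lifts. From now on the frame is $F(\U,R,L)$, the letter $t$ denotes a type of $\U$,
and $i$ denotes its owner.

A \emph{configuration} $\xi$ assigns a mixed action $\xi_{t,k}$ to every $t$ and every
integer $k$. Define
\[
p_{t,k}(\xi)=\mathbb E\Bigl[\,\bigotimes_{j\ne i}\xi_{\tau_j(\omega),\,k+e_j-e_i}
\Bigm|\tau_i(\omega)=t\Bigr]\in\Delta(A_{-i}),
\]
with $\omega$ and $e$ drawn as in Section~\ref{sec:ring}. Say that $\xi$ is
\emph{stable at $k$} if $\xi_{t,k}$ is optimal for $G_ip_{t,k}(\xi)$ for every normal
$t$. The \emph{window} $\xi^{[l]}$ is the profile of the frame given by
$\xi^{[l]}_{t,k}=\xi_{t,k+l}$ for $1\le k\le L$. Since $|e_j-e_i|\le2R$, the beliefs of
an ordinary type do not wrap around the ring. Therefore
\begin{equation}\label{eq:window}
\pi_{t,k}(\xi^{[l]})=p_{t,k+l}(\xi)\qquad\text{for every ordinary }(t,k).
\end{equation}

\begin{lemma}\label{lem:slide}
Let $J\ge1$. If $\xi$ is stable at every $k$ with $2R<k\le L-2R+J$, then $\xi^{[0]}$ and
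$\xi^{[J]}$ are $\gamma$-equilibria that belong to the same component.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, it suffices to show that $x=(1-s)\xi^{[l]}+s\xi^{[l+1]}$ is a
$\gamma$-equilibrium whenever $0\le l<J$ and $0\le s\le1$. Fix an ordinary $(t,k)$.
Expanding the product shows that $\pi_{t,k}(x)$ is a convex combination of the beliefs
\[
p^c=\mathbb E\Bigl[\,\bigotimes_{j\ne i}\xi_{\tau_j(\omega),\,k+l+c_j+e_j-e_i}
\Bigm|\tau_i(\omega)=t\Bigr],\qquad c_j\in\{0,1\}\text{ for }j\neq i.
\]
The two constant vectors $c'=\mathbf 0$ and $c'=\mathbf 1$ give $p_{t,k+l}(\xi)$ and
$p_{t,k+l+1}(\xi)$. Fix either one, and any $c$. Put $d_j=c_j-c'_j$ for $j\ne i$, put
$d_i=0$, and let $e'_j=e_j+d_j-d_1$ for all $j$. Then
\[
c_j+e_j-e_i=c'_j+e'_j-e'_i\qquad(j\ne i).
\]
So $p^c$ is obtained from $p^{c'}$ by replacing $e$ with $e'$. We have $e'_1=0$, and
$|d_j-d_1|\le1$ because $c'$ is constant. The laws of $e$ and $e'$ are therefore at total
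variation distance at most $(n-1)/(2R+1)\le\gamma/4$. Payoffs lie in an interval of
length 1, so $\|G_ip^c-G_ip^{c'}\|\le\gamma/4$. Averaging over $c$ gives
$\|G_i\pi_{t,k}(x)-G_ip^{c'}\|\le\gamma/4$.

By stability, each action used by $x_{t,k}$ is a best response to $p^{\mathbf 0}$ or to
$p^{\mathbf 1}$. It thus earns within $\gamma/2$ of a best response to $\pi_{t,k}(x)$.
\end{proof}

The next lemma is a classical congruence of equivariant degree theory. We include a proof
for completeness.

\begin{lemma}\label{lem:modp}
Let $S$ be an orthogonal map of $E$ with $S^L=I$, where $L$ is prime. Let $V$ be a bounded
open set with $SV=V$ that contains no fixed point of $S$. If $H:E\to E$ is continuous,
commutes with $S$, and has no zero on $\partial V$, then $L$ divides $\deg(H,V)$.
\end{lemma}

\begin{proof}
Every orbit in $V$ has $L$ points. For any map $f$, the average
$\bar f=\frac1L\sum_{m=0}^{L-1}S^{-m}\circ f\circ S^m$ commutes with $S$. Averaging a close
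polynomial approximation of $H$ on $\overline V$, we may assume that $H$ is a polynomial map.

Let $\mathcal P$ be the finite-dimensional space of polynomial maps $E\to E$ of degree less
than $L$ that commute with $S$. Given $w\in V$ and $u\in E$, interpolation gives a polynomial
map $f$ of degree less than $L$ that equals $Lu$ at $w$ and vanishes on the rest of the orbit
of $w$. Then $\bar f\in\mathcal P$ and $\bar f(w)=u$. Hence $(w,q)\mapsto H(w)+q(w)$ is a
submersion on $V\times\mathcal P$. Apply Sard's theorem to the projection of its zero set onto
$\mathcal P$. It shows that 0 is a regular value of $H+q$ on $V$ for almost every $q$. Choose
such a $q$ small enough to preserve the degree. The finitely many zeros of $H+q$ in $V$ fall
into orbits of size $L$. The Jacobian matrices along an orbit are conjugate, so each orbit
contributes $L$ or $-L$ to the degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
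We first show that there is a principal component. Since the indices sum to 1, some component
has nonzero index. Suppose that $C$ and $C'$ both do. We show that $C=C'$.

Let $J=L-4R$. For $(w,w')\in E\times E$, define a configuration $\xi=\xi(w,w')$ by
\[
\xi_{t,k}=r(w_{t,k}),\qquad \xi_{t,k+J}=r(w'_{t,k})
\qquad\text{for every ordinary }(t,k),
\]
and let all its other entries be uniform distributions. The two ranges of positions,
$(2R,L-2R]$ and $(L-2R,L-2R+J]$, are disjoint and adjacent. For $l\in\{0,J\}$, let
$z^l(w,w')\in E$ be 0 at ordinary types and agree with $\xi^{[l]}$ at free types. These maps
are continuous and take values in $Q'$. Consider the homotopy
\[
(w,w')\mapsto\bigl(Z(w)-s\,z^0(w,w'),\ Z(w')-s\,z^J(w,w')\bigr),\qquad 0\le s\le1.
\]
It has no zero on the boundary of $C\times C'$, because there $Z(w)$ or $Z(w')$ lies in
$\partial Q$. At $s=0$ its degree is the product of the two indices, which is nonzero. So at
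$s=1$ it has a zero $(w,w')\in C\times C'$.

At free types, the equation $Z(w)=z^0$ says that $w_{t,k}=\xi^{[0]}_{t,k}$. Together with the
definition of $\xi$, this gives $r(w)=\xi^{[0]}$, so $w$ is a lift of $\xi^{[0]}$. In the same
way, $w'$ is a lift of $\xi^{[J]}$. At ordinary types, both $Z(w)$ and $Z(w')$ vanish.
By~(\ref{eq:proj}) and~(\ref{eq:window}), $\xi$ is stable throughout $(2R,L-2R+J]$.
Lemma~\ref{lem:slide} now gives $C=C'$. Thus $C$ is principal, and its index is 1.

We next find $w^*$. Positive affine changes of the payoffs of individual types do not change
the equilibria of $\U$. So we may assume that the types that are not normal also have payoffs
in $[-1,0]$, while keeping the original division into normal and other types. For $w\in E$,
let $\widehat\xi(w)$ be the $L$-periodic configuration that extends $r(w)$. If $t$ is normal,
put $h_{t,k}(w)=G_ip_{t,k}(\widehat\xi(w))$. Otherwise, let $h_{t,k}(w)$ be the conditional
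expected payoff vector of $t$ in $\U$ when every type $t'$ plays $r(w_{t',k})$. Define
\[
H(w)=w-r(w)-h(w).
\]
This definition makes no reference to the free arc, so $H$ commutes with the cyclic shift $S$
of positions, given by $(Sw)_{t,k}=w_{t,k+1}$.

By~(\ref{eq:window}), $Z-H$ vanishes at ordinary types. At free types it equals $r(w)+h(w)$,
whose coordinates lie in $[-1,1]$. So $Z-H$ takes values in $Q'$. The straight homotopy from
$Z$ to $H$ therefore has no zero on $\partial C$. It follows that $\deg(H,C)=1$ and that the
set $N=H^{-1}(0)\cap C$ is compact.

We claim that $SN=N$. Let $w\in N$. By~(\ref{eq:proj}), the configuration $\widehat\xi(w)$ is
stable at every position. Its windows at 0 and 1 are $r(w)$ and $r(Sw)$. Since $H(w)=H(Sw)=0$,
both $Z(w)$ and $Z(Sw)$ lie in $Q'$, so $w$ and $Sw$ are lifts of these windows. By
Lemma~\ref{lem:slide}, $Sw\in C$. Thus $SN\subseteq N$, and equality holds because $S^L=I$.

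Suppose that $N$ contains no fixed point of $S$. Let $V$ be the set of points at Euclidean
distance less than $\rho$ from $N$. Then $SV=V$. For small $\rho>0$, the closure of $V$ lies in
$C$ and contains no fixed point of $S$. By excision, $\deg(H,V)=1$, which contradicts
Lemma~\ref{lem:modp}.

Hence some $w^*\in N$ is fixed by $S$. Then $\sigma_t=r(w^*_{t,k})$ does not depend on $k$. For
every $t$, normal or not, $h_{t,k}(w^*)$ is the payoff vector of $t$ in $\U$ against $\sigma$.
Since $H(w^*)=0$, it follows from~(\ref{eq:proj}) that $\sigma$ is an equilibrium of $\U$. Its
outcome is $\out(r(w^*))$.
\end{proof}

\subsection{PROOF OF THEOREMS~\ref{thm:select} AND~\ref{thm:smallest}}

\begin{again}{Theorem~\ref{thm:select}}
Let $g$ be nondegenerate and let $\U$ be an $\varepsilon$-elaboration of $g$.
There is an outcome $\mu\in\Eq(\U)$ such that, for every $\eta>0$, some finite
$(\varepsilon+\eta)$-elaboration $\eta$-forces $\mu$.
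\end{again}

\begin{proof}
Suppose first that $\U$ is finite, and allow $\mu$ to depend on $\eta$. Put $\kappa=\eta/(n+3)$,
and take $\gamma$ from Theorem~\ref{thm:force}. Then choose an integer $R\ge2n/\gamma$, and
finally a prime $L>4R$ with $4nR/L\le\kappa$. The frame $F(\U,R,L)$ has mass at most
$\varepsilon+\kappa$. By Theorem~\ref{thm:ring}, it has a principal $\gamma$-component containing
a point $w^*$ with $\out(r(w^*))\in\Eq(\U)$. By Theorem~\ref{thm:force}, some finite
$(\varepsilon+\eta)$-elaboration $\eta$-forces this outcome.

Now let $\U$ be arbitrary. Take nonempty finite sets $\Omega_1\subseteq\Omega_2\subseteq\cdots$
with union $\Omega$, and let $\U_m$ be $\U$ conditioned on $\Omega_m$. A normal type that occurs
in $\U_m$ is still normal, so $\U_m$ is an $\varepsilon_m$-elaboration with
$\varepsilon_m=\varepsilon/P(\Omega_m)\to\varepsilon$. By the first paragraph, $\U_m$ has an
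equilibrium $\sigma^m$ whose outcome $\mu_m$ is $(1/m)$-forced by a finite
$(\varepsilon_m+1/m)$-elaboration $\U'_m$.

Extend each $\sigma^m$ arbitrarily to all types of $\U$. There are countably many types, so a
subsequence converges at every type to a profile $\sigma$. By dominated convergence, along this
subsequence the payoff vector of each type in $\U_m$ against $\sigma^m$ converges to its payoff
vector in $\U$ against $\sigma$, and $\mu_m$ converges to the outcome $\mu$ of $\sigma$. Hence
$\mu\in\Eq(\U)$. Given $\eta$, for large $m$ in the subsequence, $\U'_m$ is an
$(\varepsilon+\eta)$-elaboration that $\eta$-forces $\mu$.
\end{proof}

\begin{again}{Theorem~\ref{thm:smallest}}
If $g$ is nondegenerate, then $\Sel(g)$ is compact and convex and contains the
outcome of a Nash equilibrium. A closed set $K\subseteq\Delta(A)$ is robust iff
$\Sel(g)\subseteq K$.
\end{again}

\begin{proof}
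The set $\Sel(g)$ is closed by the triangle inequality, so it is compact. For convexity, take
finite $\eta$-elaborations that $\eta$-force $\mu$ and $\mu'$. Let nature publicly choose between
them, with probabilities $\lambda$ and $1-\lambda$. The result is a finite $\eta$-elaboration that
$\eta$-forces $\lambda\mu+(1-\lambda)\mu'$. Applying Theorem~\ref{thm:select} to $g$ itself, viewed
as a 0-elaboration with one state, shows that $\Sel(g)$ contains a Nash equilibrium outcome.

Suppose that $K$ is closed and robust, and let $\mu\in\Sel(g)$ and $\delta>0$. Take
$\varepsilon\le\delta$ as in the definition of robustness, and an $\varepsilon$-elaboration that
$\varepsilon$-forces $\mu$. It has an equilibrium outcome within $\delta$ of $K$, so $\mu$ is within
$2\delta$ of $K$. Since $\delta$ is arbitrary, $\mu\in K$.

For the converse, it suffices to show that $\Sel(g)$ is robust. If not, there are $\delta>0$ and
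$(1/m)$-elaborations $\U_m$, for $m=1,2,\dots$, with no equilibrium outcome within $\delta$ of
$\Sel(g)$. By Theorem~\ref{thm:select}, some $\mu_m\in\Eq(\U_m)$ is $(1/m)$-forced by a finite
$(2/m)$-elaboration. Every limit point of the sequence $(\mu_m)$ is therefore selectable. This
contradicts the choice of the $\U_m$.
\end{proof}

Corollary~\ref{cor:unique} follows, because $\Sel(g)$ is nonempty and a mixed strategy profile is
determined by its outcome.

\subsection{PROOF OF PROPOSITION~\ref{pro:example}}

\begin{again}{Proposition~\ref{pro:example}}
In the game displayed in Section~\ref{sec:main}, $(a,a)$ and $(b,b)$ are both strict and both robust.
\end{again}

\begin{proof}
Strictness is clear from the table. By symmetry, it suffices to show that $(a,a)$ is robust. We use a
special case of the critical path argument of \citet{KM97}.

Take an $\varepsilon$-elaboration. Let $B_0$ be the set of types that are not normal. Obtain $B_{m+1}$
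from $B_m$ by adding every type that gives probability greater than $3/4$ to the opponent's type being
in $B_m$. Let $B=\bigcup_mB_m$. By countable additivity, a type outside $B$ gives $B$ probability at
most $3/4$.

Let $\beta$ be the sum of $P(t)$ over the normal types $t\in B$. Call a state of such a type
\emph{backward} for it if the opponent's type in that state entered $B$ strictly earlier. The backward
states of $t$ have probability greater than $3P(t)/4$, and no state is backward for two types. In a
backward state, the opponent either is not normal or is a normal type in $B$ for which the state is not
backward. Hence $3\beta/4\le\varepsilon+\beta/4$, so $\beta\le2\varepsilon$. The probability that some
player has a type in $B$ is thus at most $3\varepsilon$.

Restrict the types outside $B$ to the actions $a$ and $a'$. The restricted game has an equilibrium, by
Nash's theorem and the truncation argument in the proof of Theorem~\ref{thm:select}. In it, a type
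outside $B$ expects $a$ or $a'$ with probability at least $1/4$. Neither $b$ nor $b'$ would give it more
than 0, which it can get from $a'$. So the profile is also an equilibrium without the restriction.

A type outside $B$ that gives $B$ probability less than $1/4$ strictly prefers $a$. By Markov's
inequality, for each player, the types that give $B$ probability at least $1/4$ have total probability
at most $12\varepsilon$. Therefore $(a,a)$ is played with probability at least $1-27\varepsilon$.
\end{proof}

\end{document}
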